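\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\teich}{\mathcal T}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\dev}{\mathrm{dev}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Iterated grafting, quasi-geodesics and fixed points]{Iterated grafting, quasi-geodesics and fixed points in Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a closed oriented surface $S$ of genus $g\geq 2$. We write $\teich(S)$ for its \textit{Teichm\"uller space} and $d$ for the \textit{Teichm\"uller distance}. The hyperbolic length of a measured lamination $\lambda$ on $X\in\teich(S)$ is denoted by $\ell_X(\lambda)$, and intersection numbers by $i(\cdot,\cdot)$.

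If $\lambda=\sum t_a\gamma_a$ is a weighted multicurve, one can replace each geodesic $\gamma_a$ on $X$ by a Euclidean cylinder of height $t_a$. This operation, called \textit{grafting}, produces a complex projective structure $\Gr_\lambda X$ with underlying Riemann surface $\gr_\lambda X$. By work of Thurston it extends to all measured laminations, continuously in $\lambda$ and $X$ (see \cite{KT,Mc}). A weighted multicurve is \textit{integral} if its weights lie in $2\pi\NN$. Grafting along it leaves the holonomy unchanged, and by Goldman's theorem \cite{Go} the resulting copies $\Gr_\lambda(\teich(S))$ of Teichm\"uller space, the \textit{holonomy lifts}, contain every projective structure with Fuchsian holonomy. On a holonomy lift, $\gr_\lambda$ is the change from the holonomy coordinate to the conformal one.

Much is known about a single grafting. D\'iaz and Kim \cite{DK} proved for multicurves that the \textit{grafting ray} $s\mapsto\gr_{s\lambda}X$ stays at bounded distance from a Teichm\"uller ray. Choi, Dumas and Rafi \cite{CDR} proved this for all laminations. Their bound depends on the injectivity radius of $X$, and they showed that it has to. Gupta \cite{Gu} showed that grafting rays are asymptotic to Teichm\"uller rays.

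Repeated grafting is a different matter, because the surface is uniformized anew after each step. Its study was begun by Hensel \cite{He}, who showed that two graftings along a \textit{short} multicurve are close to a single one. He deduced that the iterates of grafting along one simple closed curve remain in a tube around a Teichm\"uller ray. He also observed that the tube is lost for two curves with different weights. The results on a single grafting do not help here, since their errors add up and the surfaces need not stay thick.

Our main result says that iterated grafting is nevertheless always efficient. It needs no assumption on the starting point, on the topological type of the laminations, or on the size of the steps.

\begin{theorem}[Iterated grafting is quasi-geodesic]\label{main}
There is a number $K$, depending only on $g$, with the following property. Let $\lambda_0,\ldots,\lambda_{n-1}$ be measured laminations with $i(\lambda_j,\lambda_k)=0$ for all $j,k$. Let $X_0\in\teich(S)$ and $X_{k+1}=\gr_{\lambda_k}X_k$. Then
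$$\sum_{k=0}^{n-1}d(X_k,X_{k+1})\leq K\,d(X_0,X_n)+K.$$
\end{theorem}

The theorem applies to every string of consecutive steps. Thus each orbit $\gr_\lambda^nX$, parametrized by the distance travelled, is a discrete quasi-geodesic with constants depending only on the genus.

There is a continuous counterpart. Call a path a \textit{$K$-quasi-geodesic} if each subarc, with endpoints $Y$ and $Y'$, has Teichm\"uller length at most $K\,d(Y,Y')+K$. McMullen \cite{Mc} identified infinitesimal grafting along $\lambda$ with the negative Weil--Petersson gradient of the length of $\lambda$. Letting the steps tend to zero therefore gives the first part of the next theorem. The second part comes from the same estimates.

\begin{theorem}[Gradient lines and grafting rays]\label{paths}
There is a number $K$, depending only on $g$, such that for every measured lamination $\lambda$
\begin{enumerate}[i)]
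\item every Weil--Petersson gradient line of $X\mapsto\ell_X(\lambda)$, and
\item every grafting ray $s\mapsto\gr_{s\lambda}X$
\end{enumerate}
is a $K$-quasi-geodesic for the Teichm\"uller metric.
\end{theorem}

For base points in a fixed thick part, \textit{ii)} follows from \cite{CDR}. The analogous statement for lines of minima is due to Choi, Rafi and Series \cite{CRS}.

We can also say where an orbit goes, and how fast.

\begin{theorem}[Asymptotics of grafting sequences]\label{asympt}
Let $\lambda\neq0$ and $X_n=\gr^n_\lambda X$. Let $\mathcal G$ be the unit speed Teichm\"uller ray from $X$ in direction $\lambda$.
\begin{enumerate}[i)]
\item The sequence $n\,\ell_{X_n}(\lambda)$ is bounded. If $\lambda$ is filling and uniquely ergodic, then $X_n$ converges to $[\lambda]$ in Thurston's compactification.
\item For each $\epsilon>0$ there is $R=R(\epsilon,X,\lambda)$ such that $d(X_n,\mathcal G(\log n))\leq R$ whenever $\mathcal G(\log n)$ is $\epsilon$-thick.
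\end{enumerate}
\end{theorem}

In view of \cite{CDR}, part \textit{ii)} means that in the thick part, $n$ graftings along $\lambda$ have the effect of one grafting along $n^2\lambda$.

Finally we consider laminations which cross. Choi, Dumas and Rafi \cite{CDR} proved that grafting maps are uniformly Lipschitz. For holonomy lifts there is a stronger statement, which survives iteration.

\begin{theorem}[Holonomy lifts contract]\label{schwarz}
If $\lambda\neq0$ is integral and $X\neq X'$, then
$d(\gr_\lambda X,\gr_\lambda X')<d(X,X')$.
\end{theorem}

Any composition of mapping classes and at least one nontrivial grafting can be written as
$$F=f\circ\gr_{\lambda_k}\circ\cdots\circ\gr_{\lambda_1}$$
with a mapping class $f$ and nonzero measured laminations $\lambda_j$. An \textit{obstruction} for $F$ is a measured lamination $\mu\neq0$ such that $i(\mu,\lambda_j)=0$ for all $j$ and $f\mu=a\mu$ for some $a\geq1$.

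\begin{theorem}[Fixed points]\label{fixed}
If $F$ has an obstruction, every orbit of $F$ leaves every compact set. Otherwise $F$ has a fixed point, and there is a compact set which every orbit eventually enters and never leaves. If moreover all $\lambda_j$ are integral, the fixed point is unique and every orbit converges to it.
\end{theorem}

For example, if $f$ is pseudo-Anosov and $\lambda\neq0$ is integral, there is exactly one $X$ with $\gr_\lambda X=fX$. The holonomy group of $\Gr_\lambda X$ then uniformizes the very surface on which this structure lives. Theorem \ref{fixed} also produces periodic grafting sequences along any filling pair, so the hypothesis on intersection numbers in Theorem \ref{main} cannot be dropped. Its form is modelled on Thurston's theorem on rational maps \cite{DH}. For compositions of two earthquakes, the existence of fixed points is due to Bonsante and Schlenker \cite{BS}. We do not know whether uniqueness holds for non-integral laminations.

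In contrast to \cite{He,CDR,Gu}, we build no quasiconformal models. We prove Theorem \ref{main} by finding coarsely Lipschitz functions whose change pays for each step. Section 2 collects the hyperbolic geometry we need, and Section 3 treats a single grafting. Theorem \ref{main} is proved in Section 4, Theorems \ref{paths} and \ref{asympt} in Section 5, and Theorems \ref{schwarz} and \ref{fixed} in Section 6.

\section{Twisting numbers and collars}

The letters $c$ and $C$ denote positive constants which depend only on $g$ and may change from line to line. The symbols $O(1)$ and $\asymp$ refer to such constants. Curves are identified with their geodesic representatives. We often use Wolpert's inequality \cite{Wo1}
$$|\log\ell_X(\gamma)-\log\ell_{X'}(\gamma)|\leq2d(X,X').$$

\subsection{Twisting}
Let $\beta$ be a simple closed geodesic of length $l$ on $X$. Identify the universal cover with the strip $\{|\mathrm{Im}\,\zeta|<\pi/2\}$ so that the real axis is a lift $\widetilde\beta$ of $\beta$. A geodesic crossing $\widetilde\beta$ has a lower and an upper endpoint, with real parts $a$ and $b$ say. Its \textit{twisting number} is $(b-a)/l$. Its orthogonal projection to $\widetilde\beta$ is an interval of length $\omega=|b-a|$, and it passes within distance $1$ of each point of this interval. At arclength $s$ from the crossing point, its distance $r$ to $\widetilde\beta$ satisfies
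\begin{equation}\label{trig}
\sinh r=\frac{\sinh|s|}{\cosh(\omega/2)}.
\end{equation}

A change of hyperbolic structure preserves the order of ideal points and commutes with the deck group. This has two well-known consequences (see \cite[Section 3]{Mi}).
\begin{itemize}
\item The twisting numbers of any two lifts of a multicurve differ by at most $1$.
\item The difference of the twisting numbers of two geodesics changes by at most $2$ when $X$ changes.
\end{itemize}

Fix a multicurve $\Gamma$. For each simple closed curve $\beta$ crossing $\Gamma$, choose one lift of $\Gamma$ crossing $\widetilde\beta$, and let $\omega=\omega_\beta(X)$ be the length of its projection. With $l=\ell_X(\beta)$, put
$$D_\beta(X)=\log\Big(1+\frac1l\Big),\qquad T_\beta(X)=\log\Big(1+\frac{\omega}{1+l}\Big).$$

Let $B$ be the Bers constant. Choose $b_0>0$ so that every simple closed geodesic of length at most $B$ has a collar of width at least $b_0$, and put $L=B+1+2/b_0$.

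\begin{lemma}[Depth and twist]\label{lip}
\begin{enumerate}[i)]
\item Between any two points $X,X'$, the functions $D_\beta$ and $T_\beta$ change by at most $C(d(X,X')+1)$.
\item If $\beta$ crosses a simple closed curve which has length at most $L$ on both $X$ and $X'$, they change by at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M=1+1/l$ and $\tau=\omega/l$, so that $T_\beta=\log(1+\tau/M)$. Primes refer to $X'$.

\textit{i)} Let $Q=e^{2d(X,X')}$. Then $M/Q\leq M'\leq QM$. On $X$, the endpoints of $\widetilde\beta$ and of a geodesic orthogonal to it determine a conformal quadrilateral of modulus $1$. On $X'$ both moduli of this quadrilateral are at most $Q$. If the geodesic now has a projection of length $\omega_0$, the vertical segments over the projection join opposite sides of the quadrilateral and form a family of modulus $\omega_0/\pi$. Hence $\omega_0\leq\pi Q$. It follows that $\tau'\leq\tau+2+\pi Q/l'$, and so $1+\tau'/M'\leq7Q(1+\tau/M)$. The reverse inequality follows by symmetry.

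\textit{ii)} Call the curve $\delta$. By the collar lemma $l,l'\geq c$, and distinct lifts of $\delta$ are at distance at least $c$. Suppose a lift of $\delta$ crosses $\widetilde\beta$ and has a projection of length $\omega_0>l$. Then this lift and its translate by $l$ pass within $Ce^{-(\omega_0-l)/2}$ of a common point. So $\omega_0\leq l+C$, and $\delta$ has bounded twisting numbers on both surfaces. Therefore $|\tau-\tau'|\leq C$, while $M\asymp M'\asymp1$.
\end{proof}

\subsection{Collars}
For a weighted multicurve $\lambda$ and a point $p$ of the universal cover of $X$, let $\lambda(p,R)$ be the total weight of the lifts of $\lambda$ which meet the ball of radius $R$ about $p$. This depends only on the image of $p$ in $X$. Put
$$\|\lambda\|_X=\sup_p\lambda(p,1).$$

For a pants decomposition $P$, let $\teich_P$ be the set of surfaces on which every curve of $P$ has length at most $L$. We recall the geometry of such a surface (see \cite{Bu,Mi}).
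\begin{itemize}
\item The standard collars about the curves of $P$ are disjoint. The collar about a curve of length $l$ has half-width $w$ with $\sinh w\,\sinh(l/2)=1$, and its boundary circles have length $\asymp1$.
\item The complementary \textit{truncated pants} have bounded diameter, and the injectivity radius is bounded below on them.
\item A simple closed geodesic not in $P$ meets each open collar only in arcs which cross it. It meets each truncated pair of pants in arcs of bounded length.
\item An arc crossing a collar winds around it a number of times which differs from its twisting number by at most $1$.
\end{itemize}
If $p$ is at bounded distance from the truncated pants, the ball of radius $2$ about $p$ maps to $X$ with bounded multiplicity. Hence for such $p$
\begin{equation}\label{thickmass}
\lambda(p,1)\leq C\ell_X(\lambda).
\end{equation}

Suppose that $\beta\in P$ crosses $\Gamma$. Choose a simple closed curve $\alpha$ which misses the other curves of $P$ and has $i(\alpha,\beta)\in\{1,2\}$. After applying a power of the Dehn twist about $\beta$, we may assume that its twisting numbers about $\beta$ differ from those of $\Gamma$ by $O(1)$. This then holds on every surface. For $X\in\teich_P$ and a weighted multicurve $\lambda$ supported in $\Gamma$, put $l=\ell_X(\beta)$, $\iota=i(\beta,\lambda)$, and
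\begin{equation}\label{xyz}
x=\frac{\ell_X(\alpha)}{i(\alpha,\beta)},\qquad y=2\log\frac1l,\qquad z=x-y+C_0,\qquad m_\beta=\frac{\iota z}{l}.
\end{equation}
The constant $C_0=C_0(g)$ is fixed in the next lemma. If $\beta\in P$ does not cross $\Gamma$, let $m_\beta$ be the weight of $\beta$ in $\lambda$, which may be zero.

\begin{lemma}[Mass in a collar]\label{collar}
For a suitable $C_0$, the following hold on $\teich_P$. In \textit{i)--iii)}, $\beta\in P$ crosses $\Gamma$.
\begin{enumerate}[i)]
\item We have $1+\omega\leq z\leq C+\omega$. Each arc of $\Gamma$ crossing the collar of $\beta$ has length $y+z+O(1)$, and $\iota z\leq C\ell_X(\lambda)$.
\item $i(\alpha,\lambda)\leq C\ell_X(\lambda)$.
\item $\alpha$ contains an arc of length at least $cz$ on which $\lambda(\cdot,L+2)\geq cm_\beta$.
\item $\|\lambda\|_X\leq C\sum_{\beta\in P}m_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
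By \eqref{trig}, each arc of $\Gamma$ or $\alpha$ crossing the collar has length $y+\omega+O(1)$. Moreover it contains a subarc of length at least $c(1+\omega)$ within distance $1$ of $\beta$. The part of $\alpha$ outside the collar has bounded length. This gives \textit{i)}.

Inside the collar, an arc of $\alpha$ and an arc of $\Gamma$ meet $O(1)$ times. Together with \textit{i)} and \eqref{thickmass}, this gives \textit{ii)}.

The lifts of $\lambda$ crossing $\widetilde\beta$ form finitely many orbits under translation by $l$, of total weight $\iota$. Their projections have lengths between $\omega-l$ and $\omega+l$. Since $l\leq L$, the number of projections in one orbit which meet a given interval of length $2L$ is $\asymp z/l$. So $\lambda(p,L+2)\geq cm_\beta$ for $p$ within distance $1$ of $\widetilde\beta$, which gives \textit{iii)}.

The same count shows that the lifts which cross $\widetilde\beta$ and meet any given unit ball have total weight at most $Cm_\beta$. Every lift meeting the ball crosses or equals the core of a lifted collar at bounded distance from the ball. There are boundedly many such lifted collars, since they are disjoint and have definite width. This gives \textit{iv)}.
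\end{proof}

\section{Estimates for a single grafting}

Let $\lambda$ be a weighted multicurve and $Y=\gr_\lambda X$. Denote by $E\subset Y$ the union of the inserted cylinders, and by $\kappa:Y\to X$ the map which collapses them. The \textit{Thurston metric} $\rho$ on $Y$ is flat on $E$ and agrees with the metric of $X$ elsewhere. It is a conformal metric of class $C^{1,1}$, and $\kappa$ is $1$-Lipschitz for it. We write $\sigma$ for the hyperbolic metric of $Y$, and $\Delta$ for the Laplacian of $\rho$, in the sense of distributions.

The closed geodesics foliating $E$, and their lifts, are called \textit{flat leaves}. A path in $X$ lifts to a path in $Y$ which crosses the cylinders perpendicularly. The $\rho$-length of the lift is the length of the path plus its $\lambda$-measure.

\subsection{A potential}
Let $U$ be the solution of
$$(2-\Delta)U=1_E$$
on $Y$. By the maximum principle $0\leq U\leq1/2$.

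\begin{lemma}[Bounds for the potential]\label{potential}
We have $\sigma\leq e^{-U}\rho$. For each $R>0$ there is $c_R>0$ such that for all $p\in Y$
$$c_R\min\{1,\lambda(\kappa p,R)\}\leq U(p)\leq C\|\lambda\|_X.$$
\end{lemma}

\begin{proof}
Let $u=\log(\rho/\sigma)$. The curvature equations give $\Delta u=1-1_E-e^{-2u}$. Since $1-e^{-2u}\leq2u$, we get $(2-\Delta)u\geq1_E$, and hence $u\geq U$.

Let $\eta$ be a flat leaf in the universal cover, and let $r_\eta$ be the $\rho$-distance to it. The curvature of $\rho$ lies in $[-1,0]$. By Riccati comparison, $\Delta r_\eta=2\,ds_\eta+k$, where $ds_\eta$ is arclength on $\eta$ and $k$ is a function with $0\leq k\leq1$. Thus for $a>0$
$$(2-\Delta)e^{-ar_\eta}=2a\,ds_\eta+(2-a^2+ak)e^{-ar_\eta}.$$
The last term is nonpositive for $a=2$ and nonnegative for $a=\sqrt2$. Integrate over all flat leaves with respect to the Euclidean transverse measure $d\eta$. The measures $ds_\eta$ add up to $1_E$. The integrals converge locally uniformly, because $\lambda(\cdot,R)\leq Ce^R\|\lambda\|_X$ and $a>1$. They descend to $Y$, where the maximum principle gives
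$$\frac14\int e^{-2r_\eta}\,d\eta\ \leq\ U\ \leq\ \frac1{2\sqrt2}\int e^{-\sqrt2\,r_\eta}\,d\eta\ \leq\ C\|\lambda\|_X.$$

For the lower bound, choose $N=N(R)$ geodesic segments of length $R+1$ starting at $\kappa p$ such that every geodesic meeting the $R$-ball about $\kappa p$ meets one of them. One segment meets lifts of total weight at least $\lambda(\kappa p,R)/N$. Following its lift from $p$, we see that the flat leaves within distance $R+2$ of $p$ have measure at least $\min\{1,\lambda(\kappa p,R)/N\}$.
\end{proof}

\subsection{Lengths}
Without its last term, the first inequality below is due to McMullen \cite[Theorem 3.1]{Mc}.

\begin{lemma}[Length estimates]\label{lengths}
\begin{enumerate}[i)]
\item For every closed geodesic $\alpha$ on $X$ and every $R>0$,
$$\ell_Y(\alpha)\leq\ell_X(\alpha)+i(\alpha,\lambda)-\frac{c_R}2\int_\alpha\min\{1,\lambda(\cdot,R)\}\,ds.$$
\item If $\gamma$ has weight $t$ in $\lambda$ and length $\ell$ on $X$, then
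$$\ell_Y(\gamma)\leq\frac{\ell}{\sqrt{1+ct\ell}}\qquad\text{and}\qquad\ell_Y(\gamma)\leq\frac{\pi\ell}{\pi+t}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For \textit{i)}, lift $\alpha$ to $Y$ and use $\sigma\leq(1-U/2)\rho$. The second inequality in \textit{ii)} is due to D\'iaz and Kim \cite{DK}; see also \cite[Lemma 4.1]{He}. We prove the first. Let $a_g=4\pi(g-1)$ be the hyperbolic area.

The cylinder about $\gamma$ has $\rho$-area $t\ell$ and $\sigma$-area at most $a_g$. Averaging the $\sigma$-lengths of its flat leaves and using Cauchy--Schwarz gives $t\,\ell_Y(\gamma)\leq\sqrt{t\ell a_g}$. This settles the case $t\ell\geq2a_g$.

Suppose now that $0<t\ell\leq2a_g$. For $q\in X$, let $f(q)$ be $t$ times the total length of the lifts of $\gamma$ inside the unit ball about a lift of $q$. Let $v$ be the area of a unit ball, so that $\int_Xf=vt\ell$. At every point $p$ of the ball we have $\lambda(p,2)\geq f(q)/2$. Unfolding and applying Jensen's inequality gives
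$$vt\int_\gamma\min\{1,\lambda(\cdot,2)\}\,ds\ \geq\int_Xf\min\{1,f/2\}\ \geq\int_X\frac{f^2}{2+f}\ \geq\ \frac{(vt\ell)^2}{2a_g+vt\ell}.$$
By \textit{i)} we get $\ell_Y(\gamma)\leq\ell(1-ct\ell)$, which suffices.
\end{proof}

By continuity, arbitrary nonzero measured laminations $\lambda,\mu$ satisfy
\begin{equation}\label{general}
\ell_{\gr_\lambda X}(\mu)<\ell_X(\mu)+i(\mu,\lambda),\qquad
\ell_{\gr_\lambda X}(\lambda)\leq\frac{\ell_X(\lambda)}{\sqrt{1+c\,\ell_X(\lambda)}}.
\end{equation}
To see that the first inequality stays strict in the limit, take $R$ larger than the diameter of $X$. Then $\lambda(\cdot,R)\geq\ell_X(\lambda)/2R$ for all weighted multicurves $\lambda$.

\subsection{Displacement}

\begin{lemma}[Speed of a grafting ray]\label{speed}
At time $s>0$ the path $s\mapsto\gr_{s\lambda}X$ has Teichm\"uller speed at most $\min\{1/(2s),\,C\|\lambda\|_X\}$. In particular
$$d(X,\gr_\lambda X)\leq\min\Big\{C\log(1+\|\lambda\|_X),\ \tfrac12\log(1+\|\lambda\|_X)+C\Big\}.$$
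\end{lemma}

\begin{proof}
Let $E,\rho,U$ refer to $\gr_{s\lambda}X$. Stretching the cylinders represents the velocity by a Beltrami coefficient of modulus $1_E/(2s)$. So the speed is at most $\frac1{2s}\sup\int_E|\phi|$, where $\phi$ runs over holomorphic quadratic differentials of norm $1$. This gives the first bound on the speed.

The function $f=|\phi|/\rho^2$ satisfies $\Delta\log f\geq-2$, and hence $\Delta f\geq-2f$. Therefore
$$\int_Ef=\int f\,(2-\Delta)U\leq4\int fU\leq4\sup U\leq Cs\|\lambda\|_X.$$
This gives the second bound. The distance estimates follow by integration.
\end{proof}

\section{The quasi-geodesic theorem}

\subsection{Notation and plan of the proof}
We first prove Theorem \ref{main} when all $\lambda_k$ are supported in a multicurve $\Gamma$. The constant will not depend on $\Gamma$, so the general case follows by approximation.

Progress in the thick part is measured by
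$$V(X)=-\sum_{\gamma\subset\Gamma}\log\ell_X(\gamma).$$
By Wolpert's inequality $V$ is $C$-Lipschitz.

\begin{lemma}[Progress]\label{progress}
For $j<k$ and $\nu=\lambda_j+\cdots+\lambda_{k-1}$ we have
$$\log(1+\ell_{X_j}(\nu))\leq C\big(V(X_k)-V(X_j)\big).$$
If $t$ is one of the weights of $\lambda_k$, then $\log(1+t)\leq C(V(X_{k+1})-V(X_k))$.
\end{lemma}

\begin{proof}
Let $\gamma\subset\Gamma$ have length $\ell_q$ on $X_q$ and weight $t_q$ in $\lambda_q$. By Lemma \ref{lengths} the sequence $\ell_q$ is nonincreasing, and $\ell_{q+1}^{-2}\geq\ell_q^{-2}+ct_q/\ell_j$ for $q\geq j$. Hence
$$(\ell_j/\ell_k)^2\geq1+c\,\ell_j\,(t_j+\cdots+t_{k-1}).$$
Take logarithms and sum over $\gamma$. The second claim follows from the last inequality of Lemma \ref{lengths}.
\end{proof}

By Lemmas \ref{speed} and \ref{collar}, a step starting in $\teich_P$ has length at most $C\sum_{\beta\in P}\log(1+m_\beta)$. The function $V$ pays for the terms in which $\beta$ belongs to $\Gamma$ or is not short. It does not pay for a short curve $\beta$ which crosses $\Gamma$. If $\Gamma$ twists many times about such a curve, grafting first pinches $\beta$, then undoes the twisting, and finally opens the collar again. A large part of this motion is invisible to $V$.

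In Section \ref{onestep} we estimate the effect of one step on such a collar. In Section \ref{lyap} we combine the estimates into a function which decreases during all three stages. In Section \ref{finish} we add up the contributions of all collars.

\subsection{One step in a collar}\label{onestep}
Let $\beta\in P$ cross $\Gamma$, and let $\lambda$ be supported in $\Gamma$. In this subsection and the next we assume that
$$X\in\teich_P,\qquad Y=\gr_\lambda X\in\teich_P,\qquad\theta:=\ell_X(\lambda)\leq1.$$
We use the notation \eqref{xyz} on $X$, with $m=m_\beta$, and write $l',x',y',z'$ for the values on $Y$. Note that $z,z'\geq1$, that $\iota/l=m/z$, and that $\iota\leq C$.

\begin{prop}[Collar estimates]\label{step}
We have
\begin{gather}
x'\leq x+C\theta-cz\min\{m,1\},\label{ex}\\
-2\log(1+m/z)\leq y'-y\leq C\log(1+m)+C\theta.\label{ey}
\end{gather}
If $m\geq1$, then also
\begin{equation}\label{ez}
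\frac{l}{l'}\,z'^2\leq C\,\frac{z\,(z+\log m)}{m}.
\end{equation}
\end{prop}

\begin{proof}
Inequality \eqref{ex} follows from Lemma \ref{lengths} \textit{i)} applied to $\alpha$, together with Lemma \ref{collar} \textit{ii)} and \textit{iii)}. The lower bound in \eqref{ey} is the inequality $l'\leq l+\iota$.

Let $\widehat X$ and $\widehat Y$ be the annular covers belonging to $\beta$. The collar of $\beta$ lifts to a \textit{central collar} about the core of $\widehat X$. Let $r$ be the distance to this core.

\medskip
\noindent\textbf{The upper bound in \eqref{ey}.}
Dividing the metric of $\widehat X$ by $\cosh r$ gives a flat cylinder of circumference $l$ and height $\pi$. So in the metric $\rho/\cosh(r\circ\kappa)$ on $\widehat Y$, every essential loop has length at least $l$. The area of this metric is $\pi l+I$, where $I$ is the weighted integral of $\cosh^{-2}r$ over the preimage of $\lambda$ in $\widehat X$. The essential loops of $\widehat Y$ have extremal length $l'/\pi$. Hence
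$$\frac{l}{l'}\leq1+\frac{I}{\pi l}.$$

By \eqref{trig}, the central collar contributes at most $C\iota z$ to $I$. The rest is at most $4\theta\sup\Sigma$, where $\Sigma(q)$ is the sum of $e^{-2r}$ over the preimages of $q\in X$ outside the open central collar. On the truncated pants the injectivity radius is bounded below, so there
$$\Sigma\leq C\int_{\widehat X}e^{-2r}\leq Cl.$$
The function $e^{-2r}$ is subharmonic where $r>0$. So $\Sigma$ is subharmonic in each open collar, and the same bound holds there by the maximum principle. Thus $l/l'\leq1+Cm+C\theta$, as required.

\medskip
\noindent\textbf{Proof of \eqref{ez}.}
Uniformize $\widehat Y$ as a Euclidean cylinder of circumference $1$ and height $M=\pi/l'$. Let $\delta$ be the Euclidean distance to its boundary. The density of $\sigma$ lies between $1/\delta$ and $\pi/(2\delta)$. Consequently a path of $\sigma$-length $t$ starting at $p$ has Euclidean length at most $\delta(p)e^t$.

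Consider the arcs of flat leaves which lie over the arcs of $\Gamma$ crossing the central collar. They have total transverse measure $\iota$. We will find one of small Euclidean length and use it to shorten $\alpha$.

First, we claim that $\delta(p)\asymp1$ at each endpoint $p$ of such an arc. The image of $p$ in $Y$ lies over the boundary of a truncated pair of pants. By \eqref{thickmass}, two noncommuting loops of bounded $\rho$-length, and hence of bounded $\sigma$-length, are based there. We may take the first to run once around the collar. Its lift has Euclidean length at least $1$, so $\delta(p)\geq c$. It is also homotopic, with fixed base point, to the round circle through $p$, which has $\sigma$-length at most $\pi/(2\delta(p))$. Two noncommuting loops of lengths $a,a'$ at one point of a hyperbolic surface satisfy $\sinh(a/2)\sinh(a'/2)\geq1$. So $\delta(p)\leq C$.

Let $w$ be the half-width of the collar on $X$. From both ends of each arc remove a piece of $\rho$-length
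$$w_0=\max\{0,\ w-\log(1+\iota/l)\}.$$
By the claim, each removed piece has Euclidean length at most $Ce^{w_0}\leq C/(l+\iota)$. By Lemma \ref{collar} \textit{i)}, the remaining middle parts have $\rho$-length at most
$$z+2\log(1+\iota/l)+C\ \leq\ b:=C(z+\log m).$$
They fill a region of $\rho$-area at most $\iota b$ and Euclidean area at most $M$. By Cauchy--Schwarz, one of them has Euclidean length at most $\sqrt{Mb/\iota}$. Since $M\geq\pi/(l+\iota)$, we also have $1/(l+\iota)\leq\sqrt{Mb/\iota}$. So one of the full arcs has Euclidean length at most
$$\Lambda:=C\sqrt{Mb/\iota}.$$
Note that $\Lambda\geq c$.

Lift this arc to the strip covering $\widehat Y$. Move both of its endpoints vertically towards the central line, by the amount $\Lambda$ or until they reach it. Then join them by a Euclidean segment. This shows that the arc is homotopic, with fixed endpoints, to a path of $\sigma$-length at most $2\log\Lambda+C\Lambda/M+C$.

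The curve $\alpha$ twists about $\beta$ as $\Gamma$ does, up to a bounded error. So it is homotopic to a loop which runs $i(\alpha,\beta)$ times through our arc and otherwise, by \eqref{thickmass}, has bounded $\rho$-length. Hence $x'\leq2\log\Lambda+C\Lambda/M+C$. Subtracting $y'=2\log(M/\pi)$ gives
$$1\leq z'\leq2\log(\Lambda/M)+C\Lambda/M+C.$$
This forces $\Lambda/M\geq c$, and therefore $z'\leq C\Lambda/M$. Thus $Mz'^2\leq Cb/\iota$, which is \eqref{ez}.
\end{proof}

\subsection{A Lyapunov function}\label{lyap}
For constants $A$ and $z_0$ to be chosen, let
$$\Phi(z)=\begin{cases}z,&1\leq z\leq z_0,\\ z_0+A\log(z/z_0),&z\geq z_0,\end{cases}
\qquad\qquad h=y+\Phi(z).$$
If $z_0$ is large compared to $A$, then for all $z\geq1$
\begin{equation}\label{phi}
\Phi(z)=\min\{z,\ z_0+A\log(z/z_0)\}.
\end{equation}

\begin{prop}[Decrease in a collar]\label{decrease}
There are $A,z_0>0$, depending only on $g$, such that
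$$h'\leq h-c\log(1+m)+C\theta.$$
\end{prop}

\begin{proof}
For $m\geq1$, inequality \eqref{ez} together with $z'\geq1$ and $l'/l\leq1+m/z$ gives
\begin{align}
y'-y&\leq2\log\frac{z(z+\log m)}{m}+C,\label{bigy}\\
z'^2&\leq C\,(1+z/m)(z+\log m).\label{bigz}
\end{align}
We distinguish three cases.

\medskip
\noindent\textbf{Case 1: $z\geq z_0$ and $m\leq z^3$.}
We claim that
\begin{equation}\label{case1}
\log(z'/z)\leq-c_1\log(1+m)+C\theta
\end{equation}
for all large $z_0$, with $c_1>0$ independent of $z_0$.

For $m\geq1$, \eqref{bigz} gives $(z'/z)^2\leq C(1/z+1/m)\leq Cm^{-1/3}$. This proves \eqref{case1} when $m$ exceeds some $m_0=m_0(g)\geq1$. For $m\leq m_0$, subtracting the lower bound in \eqref{ey} from \eqref{ex} gives
$$\frac{z'}{z}\leq1+C\theta-\frac{cm}{m_0}+\frac{2m}{z^2}.$$
This proves \eqref{case1} once $z_0^2\geq4m_0/c$.

By \eqref{phi} and \eqref{ey} we have $h'-h\leq C_1\log(1+m)+C\theta+A\log(z'/z)$, where $C_1=C_1(g)$. We now fix $A=(C_1+1)/c_1$, and the assertion follows.

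\medskip
\noindent\textbf{Case 2: $z\geq z_0$ and $m>z^3$.}
Here \eqref{bigy} gives $y'-y\leq-\frac23\log m+C$, and \eqref{bigz} gives $z'/z\leq C\sqrt{\log m}$. So
$$h'-h\leq-\tfrac23\log m+C+A\log\big(C\sqrt{\log m}\big).$$
Since $m>z_0^3$, this is at most $-\frac12\log(1+m)$ if $z_0$ is large enough. We now fix $z_0$.

\medskip
\noindent\textbf{Case 3: $z\leq z_0$.}
By \eqref{bigy} and \eqref{bigz}, $h'-h\leq-2\log m+O(\log\log m)$ as $m\to\infty$. This settles the case where $m$ exceeds some $m_1=m_1(g)$. For $m\leq m_1$, note that $h=x+C_0$ and $h'\leq x'+C_0$, and use \eqref{ex}.
\end{proof}

The function $h$ depends on $P$. To pass from one pants decomposition to another we use
$$H_\beta=2D_\beta+A\,T_\beta\geq0,$$
which is defined on all of $\teich(S)$. By Lemma \ref{collar} \textit{i)} we have $h=H_\beta+O(1)$ on $\teich_P$.

\subsection{End of the proof}\label{finish}

\begin{proof}[Proof of Theorem \ref{main}]
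Assume first that all $\lambda_k$ are supported in $\Gamma$, and write $d_0=d(X_0,X_n)$.

\medskip
\noindent\textbf{Step 1: Blocks.}
Divide the steps into consecutive \textit{blocks}, numbered $0,\ldots,J-1$. Let $Z_j$ be the surface at which block $j$ begins, let $Z_J=X_n$, and let $\nu_j$ be the sum of the $\lambda_k$ in block $j$. A block ends with the first step that makes $\ell_{Z_j}(\nu_j)\geq1$, or when the sequence ends. Put
$$N_j=1+V(Z_{j+1})-V(Z_j).$$
By Lemma \ref{progress}, $V$ increases by at least $c$ in each block but the last. Since $V$ is Lipschitz,
\begin{equation}\label{sumN}
\sum_jN_j\leq C(d_0+1).
\end{equation}

The last step $\lambda_k$ of block $j$ may be very large, so we shorten it to $\lambda_k^*=\lambda_k/\max\{1,\ell_{Z_j}(\lambda_k)\}$ and put $Z_{j+1}^*=\gr_{\lambda_k^*}X_k$. For the other steps let $\lambda_k^*=\lambda_k$. By Lemmas \ref{speed} and \ref{progress},
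\begin{equation}\label{jump}
d(Z_{j+1}^*,Z_{j+1})\leq\tfrac12\log(1+\ell_{Z_j}(\nu_j))\leq CN_j.
\end{equation}

The $\lambda_k^*$ in block $j$ have total length at most $2$ on $Z_j$. Lengths of components of $\Gamma$ do not increase. So the numbers $\theta_k=\ell_{X_k}(\lambda_k^*)$ are at most $1$, and their sum over the block is at most $2$.

Let $P_j$ be a pants decomposition whose curves have length at most $B$ on $Z_j$. Each of its curves has total intersection number at most $2/b_0$ with the $\lambda_k^*$ in the block. By Lemma \ref{lengths} \textit{i)}, the shortened block from $Z_j$ to $Z_{j+1}^*$ therefore lies in $\teich_{P_j}$.

\medskip
\noindent\textbf{Step 2: The cost of a curve.}
For $\beta\in P_j$ crossing $\Gamma$, let $e_j(\beta)$ be the sum of $\log(1+m_\beta)$ over the steps of block $j$, where $m_\beta$ is computed for $\lambda_k^*$ on $X_k$. Put $e_j(\beta)=0$ in all other cases. By Lemmas \ref{speed}, \ref{collar} \textit{iv)} and \ref{progress}, and by \eqref{jump},
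\begin{equation}\label{total}
\sum_kd(X_k,X_{k+1})\leq C\sum_jN_j+C\sum_\beta\sum_je_j(\beta).
\end{equation}

For every $\beta$ crossing $\Gamma$ and every $j$, we claim that
\begin{equation}\label{tele}
c\,e_j(\beta)\leq H_\beta(Z_j)-H_\beta(Z_{j+1})+CN_j.
\end{equation}
By \eqref{jump} and Lemma \ref{lip} \textit{i)}, we may replace $Z_{j+1}$ by $Z_{j+1}^*$. If $\beta\in P_j$, the claim follows by summing Proposition \ref{decrease} over the block. Otherwise $\beta$ crosses a curve of $P_j$, and Lemma \ref{lip} \textit{ii)} applies.

\medskip
\noindent\textbf{Step 3: Curves at the ends.}
Let $\beta\in P_0\cup P_{J-1}$ cross $\Gamma$. Summing \eqref{tele} over all $j$ and using Lemma \ref{lip} \textit{i)} and \eqref{sumN} gives $\sum_je_j(\beta)\leq C(d_0+1)$. There are at most $6g-6$ such curves.

\medskip
\noindent\textbf{Step 4: All other curves.}
Let $\beta\notin P_0\cup P_{J-1}$ cross $\Gamma$. Let $[a,b]$ be a maximal interval of indices $j$ with $\beta\in P_j$, so that $0<a\leq b<J-1$. We claim that
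\begin{equation}\label{run}
\sum_{j=a}^be_j(\beta)\leq C\sum_{j=a-1}^bN_j.
\end{equation}
Since $\beta$ crosses $P_{a-1}$ and $P_{b+1}$, its length on $Z_a^*$ and on $Z_{b+1}$ is at least some $c_0=c_0(g)$. Let $\nu=\nu_a+\cdots+\nu_b$.

Suppose that $i(\beta,\nu)\leq c_0/2$. The length of $\beta$ can grow by at most this amount before $Z_{b+1}$ is reached, so it is at least $c_0/2$ on every $X_k$ in these blocks. Lemma \ref{collar} \textit{i)} then gives $m_\beta\leq C\theta_k$. Hence $e_j(\beta)\leq C$, and \eqref{run} holds.

Suppose instead that $i(\beta,\nu)>c_0/2$. Lemma \ref{collar} \textit{i)}, applied to $\nu$ on $Z_a$, gives $1+\omega_\beta(Z_a)\leq C\ell_{Z_a}(\nu)$. By Lemma \ref{progress},
$$T_\beta(Z_a)\leq C(N_a+\cdots+N_b).$$
Also $D_\beta(Z_a)\leq CN_{a-1}$, by \eqref{jump} and Wolpert's inequality. Summing \eqref{tele} from $a$ to $b$ and using $H_\beta\geq0$ now proves \eqref{run}.

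As $\beta$ and $[a,b]$ vary, each index $j$ occurs at most $6g-6$ times on the right of \eqref{run}. Together with Step 3, \eqref{sumN} and \eqref{total}, this proves the theorem for multicurves.

\medskip
\noindent\textbf{Step 5: Arbitrary laminations.}
The supports of the $\lambda_k$ together form a geodesic lamination. Each $\lambda_k$ is a nonnegative combination of its finitely many ergodic transverse measures. We use a theorem of Lenzhen and Masur \cite[Theorem C]{LM}: if $\mu_1,\ldots,\mu_p$ are the ergodic measures of a minimal foliation on a surface of finite type, there is a sequence of multicurves whose components converge projectively to $\mu_1,\ldots,\mu_p$ respectively.

Apply this to each minimal component which is not a closed curve, inside the subsurface it fills, and keep the closed leaves. We obtain a sequence of multicurves which carry simultaneous approximations to all the $\lambda_k$. Grafting is continuous and $K$ does not depend on the multicurve, so the inequality passes to the limit.
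\end{proof}

\section{Gradient lines, grafting rays and limits}

\begin{proof}[Proof of Theorem \ref{paths} i)]
By \cite[Section 3]{Mc}, the vector field $v(X)=\frac{d}{dt}\big|_{t=0^+}\gr_{t\lambda}X$ is the negative Weil--Petersson gradient of the length of $\lambda$, for a suitable normalization of the metric. Fix a compact segment of a flow line and a compact neighbourhood of it, and work in a global chart.

Let $\epsilon>0$. Each point $X$ of the neighbourhood admits $t\in(0,\epsilon)$ with
$$|\gr_{t\lambda}X-X-tv(X)|<\epsilon t.$$
The same $t$ works at nearby points, so finitely many values of $t$ suffice. Use these steps, beginning at the initial point of the segment. By Gronwall's inequality the resulting grafting sequences converge uniformly to the segment as $\epsilon\to0$. So Theorem \ref{main} gives the required bound for every polygon inscribed in the segment, and hence for its length.
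\end{proof}

\begin{proof}[Proof of Theorem \ref{paths} ii)]
Path length is lower semicontinuous, so we may assume that $\lambda$ is a weighted multicurve, with support $\Gamma$. Normalize $\ell_X(\lambda)=1$ and put $Y_s=\gr_{s\lambda}X$. Let $P$ be a pants decomposition with lengths at most $B$ on $X$. Then $Y_s\in\teich_P$ for $s\leq1$.

Choose $\beta\in P$ with $m=m_\beta$ maximal, so that $\|\lambda\|_X\leq Cm$. By Lemma \ref{speed} it suffices to show that
\begin{equation}\label{ray}
d(Y_s,Y_{s'})\geq c\log(s'/s)-C\qquad\text{for }\min\{1,1/m\}\leq s<s'.
\end{equation}
We use that extremal lengths change by a factor of at most $e^{2d}$ between points at distance $d$.

The inserted cylinders and the Thurston metric give the familiar bounds (see \cite{Ta,DW})
$$\frac1{s+4\pi(g-1)}\leq\Ext_{Y_s}(\lambda)\leq\frac1s.$$
Hence
\begin{equation}\label{far}
d(Y_s,Y_{s'})\geq\tfrac12\log\big(s'/\max\{s,1\}\big)-C,
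\end{equation}
which proves \eqref{ray} for $s\geq1$.

Next let $1/m\leq s\leq1$. By Lemma \ref{speed},
\begin{equation}\label{extlow}
\Ext_{Y_s}(\cdot)\geq\frac{c}{sm}\,\Ext_X(\cdot).
\end{equation}
On $\teich_P$ we have $\Ext(\beta)\asymp l$. If $\beta\subset\Gamma$, then \eqref{extlow} and Lemma \ref{lengths} \textit{ii)} give $\Ext_{Y_s}(\beta)\asymp l/(sm)$, where $l=\ell_X(\beta)$.

If $\beta$ crosses $\Gamma$, then $\Ext(\alpha)\asymp z^2/l$ on $\teich_P$, by Minsky's estimate of extremal length in terms of collars and twisting \cite[Section 4]{Mi}. With $z$ and $\iota$ computed for $\lambda$ on $X$, we claim that
$$\Ext_{Y_s}(\alpha)\asymp\frac{z+\log(sm)}{s\iota}.$$
The upper bound is \eqref{ez} for $s\lambda$. If $\log(sm)\leq2z$, the lower bound is \eqref{extlow}. Otherwise let $r_0=\min\{w,\log(s\iota/l)\}$, where $w$ is the half-width of the collar. Then $r_0\asymp\log(sm)$. The preimage in $Y_s$ of the $r_0$-neighbourhood of $\beta$ is an annulus of $\rho$-width at least $2r_0$ and $\rho$-area at most $Cs\iota r_0$. Its modulus is therefore at least $cr_0/(s\iota)$. Since $\alpha$ has to cross it, the claim follows.

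In both cases we obtain $d(Y_s,Y_{s'})\geq\frac14\log(s'/s)-C$ for $1/m\leq s<s'\leq1$.

Finally let $s<1<s'$. By \eqref{far}, $\frac12\log s'\leq d(Y_s,Y_{s'})+C$. Lemma \ref{speed} then gives $d(Y_s,Y_1)\leq2d(Y_s,Y_{s'})+C$, and \eqref{ray} follows from the previous case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asympt}]
By \eqref{general}, the numbers $a_n=1/\ell_{X_n}(\lambda)$ satisfy $a_{n+1}^2\geq a_n^2+ca_n$. So they grow at least linearly, and $X_n$ leaves every compact set. The intersection pairing extends continuously to Thurston's compactification \cite{Bo}, so every limit point $[\nu]$ satisfies $i(\nu,\lambda)=0$. This proves \textit{i)}.

Let $\lambda$ and $\mu$ be the two measured foliations of the quadratic differential on $X$ which defines $\mathcal G$. Then $\mathcal G(\log n)$ carries a differential $q_n$ of the same area with foliations $n\lambda$ and $\mu/n$. By \textit{i)} and \eqref{general}, the sum
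$$\ell_{X_n}(n\lambda)+\ell_{X_n}(\mu/n)$$
is bounded independently of $n$.

Suppose \textit{ii)} fails along a subsequence. After applying mapping classes and passing to a further subsequence, the $q_n$ converge to a nonzero differential $q$, and the $X_n$ converge to a point $[\nu]$ of Thurston's boundary. The bound above shows that $\nu$ has intersection number zero with both foliations of $q$. This is impossible.
\end{proof}

\section{Holonomy lifts and fixed points}

The Lipschitz bound of \cite{CDR} comes from extending grafting to quasi-Fuchsian groups near the Fuchsian locus. For integral laminations, the projective structure can be carried along any quasiconformal deformation of its holonomy, as in \cite{Go}. This gives the contraction.

\begin{proof}[Proof of Theorem \ref{schwarz}]
Let $\mu=k\bar\phi/|\phi|$ be the Beltrami coefficient of the Teichm\"uller map from $X$ to $X'$. Lift it to the upper half plane $\HH^2$ and extend it to the sphere by reflection. For $0\leq t\leq1$, let $w_t$ be the normalized quasiconformal map with coefficient $t\mu$. It conjugates the Fuchsian group of $X$ to that of a surface $X(t)$, and $X(1)=X'$.

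Let $\dev$ be the developing map of $\Gr_\lambda X$. Since $\lambda$ is integral, $\dev$ is equivariant for the Fuchsian group of $X$. So the maps $w_t\circ\dev$ define a continuous path of projective structures, with the same holonomies and the same initial point as the path $\Gr_\lambda X(t)$. The holonomy map is a local homeomorphism \cite{Hej}, so the two paths coincide. Thus there is a marked quasiconformal map $\gr_\lambda X\to\gr_\lambda X'$ with coefficient $\dev^*\mu$, which has modulus $k$ almost everywhere. This proves the weak inequality.

If equality held, Teichm\"uller's uniqueness theorem would give $\dev^*\mu=k\bar\psi/|\psi|$ for a holomorphic quadratic differential $\psi$. Since $\lambda\neq0$, the map $\dev$ has an inverse branch on a small disk centred on $\RR$. Transport $\psi$ to this disk. On its upper half, $\psi/\phi$ is meromorphic and positive almost everywhere, hence constant. So $\phi$ extends holomorphically across an interval of $\RR$. But the zeros of $\phi$ accumulate at every point of $\RR$, which is a contradiction.
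\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Write $F=f\circ G$ with $G=\gr_{\lambda_k}\circ\cdots\circ\gr_{\lambda_1}$. In this proof constants may depend on $F$.

If $\mu$ is an obstruction, then \eqref{general} gives
$$\ell_{FX}(\mu)=a^{-1}\ell_{GX}(\mu)<\ell_X(\mu)$$
for all $X$. At an accumulation point of an orbit the two outer terms would be equal. So no orbit has an accumulation point.

Assume from now on that there is no obstruction. We construct a proper function $\Psi$ on $\teich(S)$, which is a finite sum of lengths of measured laminations, and a number $a<1$ such that
\begin{equation}\label{absorb}
\Psi(FX)\leq a\Psi(X)+C\sqrt{\Psi(X)}+C.
\end{equation}
Recall that such a sum is proper if every nonzero measured lamination crosses one of the laminations in it \cite{Ke}. In that case each length function is bounded by a multiple of $\Psi$, because the ratio extends continuously to Thurston's compactification.

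Let $\mathcal Z$ be the set of nonzero measured laminations having intersection number zero with $f^n\lambda_j$ for all $j$ and all $n\in\ZZ$. It is invariant under $f$.

\medskip
\noindent\textbf{Case 1: $\mathcal Z$ is empty.}
Put $\Psi_n(X)=\sum_j\ell_X(f^n\lambda_j)$. By compactness of the space of projective measured laminations, a finite sum of the $\Psi_n$ is proper. After shifting the indices, we see that $\Psi=\sum_{n=1}^N2^{-n}\Psi_n$ is proper for some $N$.

By \eqref{general}, each factor of $G$ increases the length of a fixed lamination by at most a constant. The factor $\gr_{\lambda_j}$ reduces the length of $\lambda_j$ to at most a constant times its square root. Hence
\begin{align*}
\Psi_n(FX)&=\Psi_{n-1}(GX)\leq\Psi_{n-1}(X)+C\qquad(2\leq n\leq N),\\
\Psi_1(FX)&=\Psi_0(GX)\leq C\sqrt{\Psi_0(X)}+C.
\end{align*}
Since $\Psi_0\leq C\Psi$, we obtain \eqref{absorb} with $a=1/2$.

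\medskip
\noindent\textbf{Case 2: $\mathcal Z$ is not empty.}
The set $\mathcal Z$ contains no simple closed curve. Otherwise the curves in $\mathcal Z$ would fill an $f$-invariant subsurface, possibly with annular components. This subsurface is proper because $\lambda_1\neq0$, and its boundary would be an obstruction.

Take a minimal component of an element of $\mathcal Z$. It fills $S$, since otherwise the boundary of the subsurface it fills would lie in $\mathcal Z$. All $f^n\lambda_j$ are therefore supported on this component, which is thus $f$-invariant. By Brouwer's theorem it carries a measure $\mu\neq0$ with $f\mu=a\mu$ for some $a>0$. As $\mu$ is not an obstruction, $a<1$.

By Thurston's classification, $f$ is pseudo-Anosov and $\mu$ is one of its invariant laminations. In particular $\mu$ is uniquely ergodic, so all $\lambda_j$ are multiples of $\mu$. The other invariant lamination $\nu$ satisfies $f\nu=\nu/a$, and $\Psi(X)=\ell_X(\mu)+\ell_X(\nu)$ is proper. By \eqref{general},
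$$\ell_{FX}(\mu)\leq C\sqrt{\ell_X(\mu)},\qquad\ell_{FX}(\nu)=a\,\ell_{GX}(\nu)\leq a\,\ell_X(\nu)+C.$$
This gives \eqref{absorb}.

\medskip
In both cases, \eqref{absorb} shows that for large $R$ the compact set $\{\Psi\leq R\}$ is mapped into itself and is entered by every orbit. Lengths of measured laminations are convex along Weil--Petersson geodesics \cite{Wo2}. So this set is convex with nonempty interior, and is therefore homeomorphic to a closed ball. Brouwer's theorem gives a fixed point $X^*$.

If all $\lambda_j$ are integral, then $F$ strictly decreases distances by Theorem \ref{schwarz}. So $X^*$ is the only fixed point. An accumulation point $Y$ of an orbit satisfies $d(FY,X^*)=d(Y,X^*)$ and hence equals $X^*$. Since orbits are bounded, every orbit converges to $X^*$.
\end{proof}

\end{document}
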